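\documentclass[reqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\cd}{\mathrm{cd}}

\title{Kneser's conjecture for locally commuting quantum colourings}
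\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum chromatic number; Kneser graph; topological combinatorics; nonlocal games}
\subjclass[2020]{Primary: 05C15, 46L05. Secondary: 55M20, 81P13}

\begin{document}

\begin{abstract}
A unital C*-algebra $A$ assigns to every finite set the projective measurements with outcomes in that set. Applying this functor to complete graphs defines a chromatic number $\chi_A$, which underlies the \emph{locally commuting} (or \emph{oracular}) quantum chromatic number. We prove Kneser's conjecture in this setting: $\chi_A(\KG(n,k))=n-2k+2$ for all $n\geq 2k$ and every $A$ with a tracial state. The best earlier lower bound that we know of for these graphs is $\lceil n/k\rceil$. More generally, Dol'nikov's lower bound holds for $\chi_A$ and every set system. The proof turns the trace into a chain map which is equivariant for a cyclic group of large prime order.

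The usual route through the Borsuk--Ulam theorem is not available. For fixed $n-2k\geq 2$ and large $k$, we show that Schrijver's subgraph of $\KG(n,k)$, which classically needs just as many colours, has $\chi_A=4$ for a matrix algebra $A$.

Operationally, the main theorem says that entanglement does not save a single colour in the edge--vertex colouring game on a Kneser graph, even for commuting-operator strategies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many lower bounds on the chromatic number of a graph work by showing that colour classes must be small. Arguments of this kind really bound the fractional chromatic number, and the Kneser graphs show how much they can miss. The graph $\KG(n,k)$ has the $k$-element subsets of an $n$-element set as vertices, with disjoint subsets adjacent. Its fractional chromatic number is $n/k$. Its chromatic number is $n-2k+2$, as was conjectured by Kneser and proved by Lov\'asz~\cite{lovasz} by means of the Borsuk--Ulam theorem.

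Two players who share entanglement can sometimes convince a referee that a graph has a colouring when it has none~\cite{cmnsw,mr}. Does the topological obstruction bind such players as well? The familiar lower bounds for quantum colourings do not decide this. The theta bound, the tracial rank and the projective rank~\cite{mr,psstw} all lie below the fractional chromatic number, so that on $\KG(2k+r,k)$ with $k\geq r$ they cannot even exclude three colours.

We answer the question for quantum colourings in which the colours of adjacent vertices are jointly measurable. Kneser's formula remains exactly true, although the general theorem from which Lov\'asz deduced it becomes false.

\subsection*{Summary and outline}

Our starting point is the idea of Flori and Fritz~\cite{ff} to study a C*-algebra $A$ through its functor of measurements $X\mapsto X(A)$, which records the commutative pieces of $A$ and the way in which they overlap. In Section~\ref{secgraphs}, we apply this functor to graphs, obtain a chromatic number $\chi_A$, and recall its meaning in terms of a game.

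Section~\ref{secchain} contains the main construction. We place vertices of a graph around a circle, with adjacent vertices at nearly opposite positions. Going around at double speed, we multiply their measurements and take the trace. This produces a chain map which commutes with rotations (Proposition~\ref{chainmap}), and which replaces the simplicial map induced by an ordinary colouring.

In Section~\ref{seckneser}, we compare the equivariant homology of its domain and codomain. The result is Theorem~\ref{main}: if $A$ has a tracial state, then the Kneser graph of any set system $\cF$ satisfies
\[
\chi_A(\KG(\cF))\geq\cd(\cF),
\]
where $\cd$ is the $2$-colourability defect. In particular, $\chi_A(\KG(n,k))=n-2k+2$ (Corollary~\ref{kneser}).

Section~\ref{secschrijver} explains why a new argument was needed. A Kochen--Specker set yields odd maps from spheres of any dimension to measurements with outcomes in $S^2$. As a consequence, Schrijver graphs of arbitrarily large chromatic number have $\chi_A=4$ (Theorem~\ref{schrijver}).

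\subsection*{What about other notions of quantum colouring?}

There are two standard ways to test a colouring. If each player is asked about a vertex, one obtains the quantum chromatic number of~\cite{cmnsw,mr}, where measurements at adjacent vertices need not commute. If one player is asked about an edge and the other about one of its ends, then they must commute. The second notion is the one of~\cite{absz}, and it is the one that extends to general constraint satisfaction problems. It is called locally commuting in~\cite{hmps}, $1$-compatible in~\cite{ciardo} and oracular in~\cite{cm}.

This paper is about the second notion. To our knowledge, the question about Kneser graphs was first raised by Man\v{c}inska and Roberson for the first one. Our proof of the lower bound needs commutativity, in Lemma~\ref{support}, and we do not claim the bound without it.

\subsection*{Relation to earlier work}

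For $A=\Cl$, Theorem~\ref{main} is due to Dol'nikov~\cite{dolnikov}; see~\cite{mz} for its place among the topological bounds. The closest results in the quantum direction that we know of are Haviv's topological bounds on the dimension of orthogonal representations~\cite{haviv}. These constrain colourings by projections of rank one, while we put no restriction on rank or dimension.

Ciardo and Mottet~\cite{cm}, following the conditional result of~\cite{ciardo}, have shown that graphs with a locally commuting quantum $3$-colouring can have arbitrarily large chromatic number. So no classical lower bound can be taken for granted. The unbounded gap which reappears in Section~\ref{secschrijver} is theirs; what that section adds is that it occurs on Schrijver graphs.

Several of our tools have precedents. Traces of cyclic words are the basis of cyclic homology~\cite{connes}, which suggested Proposition~\ref{chainmap}. Spaces of odd cycles in a graph were used for colouring problems by Babson and Kozlov~\cite{bk} and by Schultz~\cite{schultz}. Lemma~\ref{essential} is a homological form of Dold's theorem~\cite{dold}. Lemma~\ref{target} uses the known relation between Vietoris--Rips complexes of the circle and the symmetric moment curve~\cite{aa,abf}. Parity proofs of contextuality were given a homological reading in~\cite{orbr}, and Lemma~\ref{moments} is related to the wide colourings of Simonyi and Tardos~\cite{st}.

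\subsection*{Notation and conventions}

C*-algebras are unital and nonzero. A \emph{partition of unity} is a finite family of projections with sum $1$. Graphs are undirected and have no loops, and they are finite except for the graphs $H(A)$ below. We use the following symbols throughout:
\begin{align*}
G,H:&\quad\text{graphs, with adjacency written as $u\sim v$}.\\
[n],\ K_c:&\quad\text{the set $\{1,\ldots,n\}$ and the complete graph on $[c]$}.\\
A,B,\ M_d:&\quad\text{C*-algebras, and the algebra of complex $d\times d$ matrices}.\\
\Tl:&\quad\text{the unit circle in $\Cl$, with distances measured by arc length}.\\
\mu_p,\ \Fp:&\quad\text{the group of $p$-th roots of unity and the field with $p$ elements}.\\
S^r:&\quad\text{the unit sphere in Euclidean $\Rl^{r+1}$}.
\end{align*}

\section{Quantum colourings as homomorphisms into graphs of measurements}
\label{secgraphs}

This section fixes the notion of colouring and its operational meaning. Nothing in it is new.

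For a compact Hausdorff space $X$, let $X(A)$ be the set of unital $*$-homomorphisms $C(X)\to A$, thought of as measurements with outcomes in $X$. If $X$ is finite, these are the partitions of unity $(\alpha^x)_{x\in X}$. Continuous maps act on measurements by post-processing, and the two product projections identify $(X\times Y)(A)$ with the set of commuting pairs in $X(A)\times Y(A)$; see~\cite[Section~2]{ff}.

A graph $H$ is a set $V$ with a subset $E\subseteq V\times V$. Applying the functor gives a set $V(A)$ with a subset $E(A)\subseteq V(A)\times V(A)$, and hence a graph $H(A)$. Two measurements $\alpha,\beta$ are adjacent in it if they commute and $\alpha^x\beta^y=0$ for all $(x,y)\notin E$. For matrix algebras, this construction appears in~\cite{absz}.

\begin{definition}
An \emph{$A$-colouring} of $G$ with $c$ colours is a graph homomorphism $G\to K_c(A)$. The least $c$ for which one exists is denoted by $\chi_A(G)$.
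\end{definition}

Explicitly, an $A$-colouring consists of projections $P_v^a\in A$, for $v\in V(G)$ and $a\in[c]$, such that
\begin{equation}
\label{relations}
\sum_{a}P_v^a=1,\qquad\text{and for $u\sim v$:}\qquad P_u^aP_v^b=P_v^bP_u^a,\qquad P_u^aP_v^a=0.
\end{equation}
A $\Cl$-colouring is an ordinary colouring, so that $\chi_A(G)\leq\chi_\Cl(G)=\chi(G)$.

In the \emph{edge--vertex game}, Alice receives an ordered pair $(u,v)$ of adjacent vertices and answers with two different colours $a,b\in[c]$ for them. Bob receives one of $u$ and $v$, and has to answer with the colour that Alice gave to it. A \emph{commuting-operator strategy} consists of a unit vector $\xi$ in a Hilbert space, together with partitions of unity $(Q_{uv}^{ab})_{a\neq b}$ for Alice and $(P_v^a)_a$ for Bob, such that every $Q$ commutes with every $P$.

\begin{lemma}
\label{game}
If such a strategy wins with certainty, then $\chi_A(G)\leq c$ for some $A$ with a tracial state.
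\end{lemma}

The argument is the standard one, as in~\cite{psstw}.

\begin{proof}
Isolated vertices can be ignored. For $u\sim v$, put $Q_{uv}^{aa}:=0$. Winning with certainty implies
\[
P_u^a\xi=\sum_bQ_{uv}^{ab}\xi,\qquad P_v^b\xi=\sum_aQ_{uv}^{ab}\xi.
\]
Let $B$ be the C*-algebra generated by Bob's projections, with the state $\tau(x):=\langle\xi,x\xi\rangle$. Since Alice's projections commute with $B$, these equations give $\tau(xP_u^a)=\tau(P_u^ax)$ for all $x\in B$. Hence $\tau$ is tracial. They also give $P_u^aP_v^b\xi=Q_{uv}^{ab}\xi=P_v^bP_u^a\xi$. Therefore~\eqref{relations} holds in the quotient $A$ of $B$ by the closed two-sided ideal $\{x\mid\tau(x^*x)=0\}$, and $\tau$ descends to $A$.
\end{proof}

Conversely, an $A$-colouring and a tracial state provide a winning strategy on the GNS space, with Bob multiplying from the left and Alice from the right. So the algebras with a tracial state are precisely the ones relevant to the game.

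\section{Traces as equivariant chain maps}
\label{secchain}

An ordinary colouring maps any configuration of vertices to a configuration of colours. An $A$-colouring does not, since non-adjacent vertices may have no joint measurement. Here we show that a trace provides a substitute at the level of chains. Fix a graph $G$ and a number of colours $c\geq1$.

\subsection*{Weights on words}

A \emph{letter} is a pair $(v,a)\in V(G)\times[c]$, and $x,y$ denote possibly empty words in these letters.

\begin{definition}
A \emph{cyclic weighting} of length $L$ over a field is a function $w$ from the words of length at most $L$ to that field, such that the following hold whenever all terms are defined:
\begin{enumerate}
\item[(W1)] the empty word has weight $1$, and $\sum_a w\bigl(x\,(v,a)\,y\bigr)=w(xy)$;
\item[(W2)] $w(xy)=w(yx)$;
\item[(W3)] $w\bigl(x\,(u,a)(v,b)\,y\bigr)=w\bigl(x\,(v,b)(u,a)\,y\bigr)$ if $u\sim v$;
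\item[(W4)] $w\bigl(x\,(u,a)(v,a)\,y\bigr)=0$ if $u\sim v$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{modp}
Suppose that $G$ has an $A$-colouring with $c$ colours and that $A$ has a tracial state. Then for every $L$, there is a cyclic weighting of length $L$ over $\Fp$ for all but finitely many primes $p$.
\end{lemma}

\begin{proof}
If $\tau$ is the tracial state, then by~\eqref{relations},
\[
w\bigl((v_1,a_1)\cdots(v_l,a_l)\bigr):=\tau\bigl(P_{v_1}^{a_1}\cdots P_{v_l}^{a_l}\bigr)
\]
is a cyclic weighting over $\Cl$. For fixed $L$, the conditions (W1)--(W4) are finitely many linear equations with integer coefficients in finitely many unknowns. Having a complex solution, they have a rational one. This can be reduced modulo any prime that divides none of its denominators.
\end{proof}

\subsection*{Configurations on the circle}

Fix an odd prime $p$ and an angle $0<\eta<\pi/2$. We call $z,z'\in\Tl$ \emph{nearly opposite} if the distance between $z$ and $-z'$ is at most $\eta$.

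\begin{definition}
The simplicial complex $\Delta(G)$ has vertex set $\mu_p\times V(G)$. A nonempty set of vertices is a simplex if any two of its elements $(z,v)$ and $(z',v')$ with $z,z'$ nearly opposite satisfy $v\sim v'$.
\end{definition}

The group $\mu_p$ acts simplicially on $\Delta(G)$ by multiplication in the first coordinate.

\begin{example}
\label{complete}
A simplex of $\Delta(K_c)$ consists of a subset of $\mu_p$ for each colour, not all of them empty, such that none of them contains two nearly opposite points.
\end{example}

In order to form words, we have to list the vertices of a simplex in some order. Choose a total order on $V(G)$. We call a listing $(z_0,v_0),\ldots,(z_l,v_l)$ of a simplex \emph{sorted} if the arguments of the \emph{squares} $z_i^2$, taken in $[0,2\pi)$, are nondecreasing, and entries with the same $z_i$ follow the order of $V(G)$. Squaring is injective on $\mu_p$, so every simplex has exactly one sorted listing. The purpose of squaring is to bring nearly opposite points close together:

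\begin{lemma}
\label{support}
Let $(z_0,v_0),\ldots,(z_l,v_l)$ be a sorted simplex of $\Delta(G)$, and let $w$ be a cyclic weighting of length at least $l+1$. If
\[
w\bigl((v_0,a_0)\cdots(v_l,a_l)\bigr)\neq0,
\]
then $\{(z_0,a_0),\ldots,(z_l,a_l)\}$ is a simplex of $\Delta(K_c)$.
\end{lemma}

\begin{proof}
Suppose that $z_i$ and $z_j$ are nearly opposite and $a_i=a_j$. We show that the weight vanishes.

Let $I$ be the closed arc of length at most $\eta$ between $z_i$ and $-z_j$. The arcs $I$ and $-I$ are disjoint, and their union is the preimage of an arc under squaring. Hence the indices $h$ with $z_h\in I\cup(-I)$ are cyclically consecutive. By (W2), we may rotate the word so that their letters form one block.

This block is a shuffle of two subwords, one made of the letters with $z_h\in I$ and one of those with $z_h\in-I$. Write them as
\[
x\,(v_i,a_i)\,y\qquad\text{and}\qquad x'\,(v_j,a_j)\,y'.
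\]
Every point of $I$ is nearly opposite to every point of $-I$. So every vertex occurring in the first subword is adjacent to every vertex occurring in the second. By (W3), the weight does not change if we replace the block by any other shuffle of the two subwords. One such shuffle is
\[
x\,x'\,(v_i,a_i)(v_j,a_j)\,y\,y',
\]
and then the weight is zero by (W4).
\end{proof}

We write $C_*(\Delta)$ for the oriented simplicial chain complex of $\Delta$ with coefficients in $\Fp$, augmented by sending every vertex to $1$. The $m$-skeleton of $\Delta$ is denoted by $\Delta^{(m)}$.

\begin{proposition}
\label{chainmap}
A cyclic weighting of length $m+1$ over $\Fp$ induces a $\mu_p$-equivariant, augmentation-preserving chain map
\[
\Phi\::\:C_*\bigl(\Delta(G)^{(m)}\bigr)\longrightarrow C_*\bigl(\Delta(K_c)\bigr).
\]
\end{proposition}

\begin{proof}
On a sorted simplex of dimension $l\leq m$, put
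\begin{equation}
\label{Phi}
\Phi\bigl[(z_0,v_0),\ldots,(z_l,v_l)\bigr]:=\sum_{a_0,\ldots,a_l}w\bigl((v_0,a_0)\cdots(v_l,a_l)\bigr)\,\bigl[(z_0,a_0),\ldots,(z_l,a_l)\bigr].
\end{equation}
As usual, the brackets are alternating, and vanish if an entry is repeated. By Lemma~\ref{support}, the right-hand side is a chain in $\Delta(K_c)$.

The boundary of a bracket is the alternating sum of the brackets obtained by omitting one entry, and this remains true in the presence of repeated entries. In the term of $\partial\Phi$ which omits the $i$-th entry, the bracket does not depend on $a_i$. By (W1), summing over $a_i$ deletes the $i$-th letter from the word. Since a sorted listing stays sorted when an entry is omitted, this proves $\partial\Phi=\Phi\partial$. For $l=0$, (W1) says that $\Phi$ preserves the augmentation.

Finally, \eqref{Phi} also holds for every cyclic permutation of a sorted listing. Indeed, the brackets on both sides change by the same sign, and the weights are unchanged by (W2). Multiplying all the $z_i$ by some $g\in\mu_p$ turns a sorted listing into a cyclic permutation of a sorted listing. Hence $\Phi g=g\Phi$.
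\end{proof}

\begin{remark}
For an ordinary colouring, exactly one weight in~\eqref{Phi} is nonzero, and $\Phi$ comes from a simplicial map. In general, the traces in Lemma~\ref{modp} are complex numbers and cannot be read as probabilities. A chain map only needs them to have consistent marginals and the right support.
\end{remark}

\section{Kneser's conjecture as a statement about rotations}
\label{seckneser}

We now show that the chain map of Proposition~\ref{chainmap} cannot exist when $G$ is a Kneser graph and $c$ is too small.

\subsection*{An obstruction to equivariant chain maps}

Let $W$ be a free resolution of the trivial module $\Fp$ over the group ring $\Fp[\mu_p]$. The equivariant homology of a nonnegatively graded chain complex $C$ of $\Fp[\mu_p]$-modules is
\[
H^{\mu_p}_*(C):=H_*\bigl(W\otimes_{\Fp[\mu_p]}C\bigr).
\]
We use its standard properties~\cite[Chapter~VII]{brown}. It is functorial, has long exact sequences, and is invariant under equivariant quasi-isomorphisms. For the singular chains of a $\mu_p$-space $X$, it is the homology of the Borel construction $E\mu_p\times_{\mu_p}X$. An invariant augmentation of $C$ induces a map
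\begin{equation}
\label{aug}
H^{\mu_p}_m(C)\longrightarrow H_m(\mu_p;\Fp)\cong\Fp.
\end{equation}

\begin{definition}
The augmented complex $C$ is \emph{$m$-essential} if~\eqref{aug} is nonzero. A space or simplicial complex with an action of $\mu_p$ is $m$-essential if its chain complex is.
\end{definition}

For a simplicial complex, it does not matter whether oriented or singular chains are used, since the ordered chains map to both by natural quasi-isomorphisms.

\begin{lemma}
\label{essential}
Let $m\geq2$.
\begin{enumerate}
\item If $C$ is $m$-essential and $C\to C'$ is an equivariant, augmentation-preserving chain map, then $C'$ is $m$-essential.
\item If a simplicial complex is $m$-essential, then so is its $m$-skeleton.
\item Every $(m-1)$-connected $\mu_p$-space is $m$-essential.
\item The sphere $S^{m-1}$ with a free linear action of $\mu_p$ is not $m$-essential.
\end{enumerate}
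\end{lemma}

\begin{proof}
(1) is functoriality. For (2), the quotient $C_*(\Delta)/C_*(\Delta^{(m)})$ vanishes in degrees up to $m$, so the inclusion of the skeleton is surjective on $H_m^{\mu_p}$. In (3), the fibration $E\mu_p\times_{\mu_p}X\to B\mu_p$ has an $(m-1)$-connected fibre. It is therefore an $m$-connected map, and hence surjective on $H_m$. In (4), the Borel construction is homotopy equivalent to the manifold $S^{m-1}/\mu_p$, whose $m$-th homology vanishes.
\end{proof}

\subsection*{The two complexes}

From now on, we fix an integer $n\geq1$ and take
\begin{equation}
\label{parameters}
\eta:=\frac{\pi}{2n+1},\qquad m:=2cn,\qquad p\geq4(2c+1)n.
\end{equation}
By an \emph{odd polynomial}, we mean a function $f:\Tl\to\Rl$ for which $f(e^{i\theta})$ is a real linear combination of the functions $\cos l\theta$ and $\sin l\theta$ with $l$ odd and positive. It satisfies $f(-z)=-f(z)$. If $f\neq0$, then its degree is the largest $l$ that occurs, and $f$ has at most $2\deg f$ zeros.

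\begin{lemma}
\label{target}
$\Delta(K_c)$ is not $m$-essential.
\end{lemma}

\begin{proof}
Let $Z\subseteq\Tl$ be a nonempty finite set without nearly opposite points. We first find an odd polynomial of degree at most $2n-1$ which is positive on $Z$.

The disjoint sets $Z$ and $-Z$ together cut the circle into arcs. Call such an arc \emph{mixed} if it has one end in $Z$ and the other in $-Z$. The mixed arcs come in antipodal pairs, say $d$ of them. A half circle from a point of $Z$ to its antipode contains exactly $d$ mixed arcs, so $d$ is odd. Every mixed arc is longer than $\eta$, so $2d\eta<2\pi$. Together, this gives $d\leq2n-1$. Choose interior points $e^{i\theta_1},\ldots,e^{i\theta_d}$ in one arc from each pair. Then
\[
f(e^{i\theta}):=\prod_{j=1}^d\sin(\theta-\theta_j)
\]
is an odd polynomial of degree $d$, with one simple zero in every mixed arc and no other zeros. Hence $f$ or $-f$ is positive on $Z$.

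It follows that the vectors $(z,z^3,\ldots,z^{2n-1})\in\Cl^n$ with $z\in Z$ lie in an open half-space whose boundary passes through the origin. Now send each vertex $(z,a)$ of $\Delta(K_c)$ to this vector in the $a$-th summand of $(\Cl^n)^c$, and extend affinely. By Example~\ref{complete}, the resulting map has no zero. Normalizing gives a map $\Delta(K_c)\to S^{m-1}$.

This map is equivariant if $g\in\mu_p$ acts on each summand by $\mathrm{diag}(g,g^3,\ldots,g^{2n-1})$. That action is free on the sphere because $p>2n$. The claim follows from parts (1) and (4) of Lemma~\ref{essential}.
\end{proof}

Let $\cF$ be a family of nonempty subsets of $[n]$. Its \emph{Kneser graph} $\KG(\cF)$ has vertex set $\cF$, with disjoint sets adjacent. Its \emph{$2$-colourability defect} $\cd(\cF)$ is the least number of points that must be removed from $[n]$ so that the rest splits into two parts, neither of which contains a member of $\cF$.

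\begin{lemma}
\label{source}
If $c<\cd(\cF)$, then $\Delta(\KG(\cF))$ is $m$-essential.
\end{lemma}

The idea is to let the signs of $n$ odd polynomials split $[n]$ into two parts, in a way which varies along the circle. We bound only the sum of the degrees. This leaves a highly connected space of choices, while still controlling the total number of zeros.

\begin{proof}
Let $X$ be the space of tuples $f=(f_1,\ldots,f_n)$ of odd polynomials of $L^2$-norm one with
\[
\sum_{i=1}^n\deg f_i\leq m+n.
\]
The group $\mu_p$ acts on $X$ by $(gf)_i(z):=f_i(g^{-1}z)$. By parts (1) and (3) of Lemma~\ref{essential}, it is enough to show that $X$ is $(m-1)$-connected and maps equivariantly to $\Delta(\KG(\cF))$.

We begin with connectivity. Every $f_i$ has degree at most $m+1$, and so lies in the unit sphere $S^{m+1}$ of the space with basis
\[
\cos\theta,\ \sin\theta,\ \cos3\theta,\ \sin3\theta,\ \ldots,\ \cos(m+1)\theta,\ \sin(m+1)\theta.
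\]
Give this sphere the cell structure with two cells in each dimension whose $e$-skeleton is the unit sphere in the span of the first $e+1$ basis vectors. On an open $e$-cell, the degree equals $2\lfloor e/2\rfloor+1$, which is nondecreasing in $e$ and at most $e+1$. Hence $X$ is a subcomplex of $(S^{m+1})^n$ which contains the $m$-skeleton. As this product is $m$-connected, $X$ is $(m-1)$-connected.

For the map, we assign to each vertex $(z,S)\in\mu_p\times\cF$ the number
\[
\lambda_f(z,S):=\max\Bigl\{0,\ \min_{j\in S}\ \min_{|t|\leq\eta/2}f_j(ze^{it})\Bigr\}.
\]
It depends continuously on $f$ and satisfies $\lambda_{gf}(gz,S)=\lambda_f(z,S)$. Suppose that $\lambda_f(z,S)$ and $\lambda_f(z',S')$ are positive, with $z,z'$ nearly opposite. Some point $y\in\Tl$ is within $\eta/2$ of both $z$ and $-z'$. Then $f_j(y)>0$ for $j\in S$, whereas $f_j(y)=-f_j(-y)<0$ for $j\in S'$. So $S$ and $S'$ are disjoint. This shows that the support of $\lambda_f$ is a simplex of $\Delta(\KG(\cF))$, provided that it is nonempty.

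To see that it is nonempty, put $\rho:=\eta/2+\pi/p$. Call $j\in[n]$ \emph{undecided} at $y\in\Tl$ if $f_j$ has a zero within distance $\rho$ of $y$. The $f_j$ have at most $2(m+n)=2(2c+1)n$ zeros in total. By~\eqref{parameters}, the average over $y\in\Tl$ of the number of undecided indices is therefore at most
\[
2(2c+1)n\cdot\frac{\rho}{\pi}=\frac{(2c+1)n}{2n+1}+\frac{2(2c+1)n}{p}<\Bigl(c+\frac12\Bigr)+\frac12.
\]
So there is a point $y$ at which at most $c$ indices are undecided. Each of the remaining $f_j$ has constant sign on the closed arc of radius $\rho$ around $y$, and these signs split the remaining indices into two parts. Since $c<\cd(\cF)$, one of the parts contains some $S\in\cF$. Replacing $y$ by $-y$ if necessary, we may assume that it is the positive part. Any $z\in\mu_p$ within distance $\pi/p$ of $y$ then has $\lambda_f(z,S)>0$.

Dividing $\lambda_f$ by the sum of its values gives the barycentric coordinates of the required map.
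\end{proof}

\subsection*{The lower bound}

It remains to put the pieces together.

\begin{theorem}
\label{main}
Let $A$ be a C*-algebra with a tracial state, and let $\cF$ be a family of nonempty subsets of $[n]$. Then
\[
\chi_A(\KG(\cF))\geq\cd(\cF).
\]
\end{theorem}

\begin{proof}
Suppose that there is an $A$-colouring with $c<\cd(\cF)$ colours. Then $\cF$ is nonempty, and so $c\geq1$. The number $m=2cn$ does not depend on $p$. By Lemma~\ref{modp}, we can therefore choose a prime $p$ as in~\eqref{parameters} for which there is a cyclic weighting of length $m+1$ over $\Fp$.

By Lemma~\ref{source} and Lemma~\ref{essential}(2), the $m$-skeleton of $\Delta(\KG(\cF))$ is $m$-essential. By Proposition~\ref{chainmap} and Lemma~\ref{essential}(1), so is $\Delta(K_c)$. This contradicts Lemma~\ref{target}.
\end{proof}

\begin{corollary}
\label{kneser}
Let $n\geq2k\geq2$. For every C*-algebra $A$ with a tracial state,
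\[
\chi_A(\KG(n,k))=n-2k+2.
\]
The edge--vertex game on $\KG(n,k)$ with $c$ colours can be won with certainty by a commuting-operator strategy if and only if $c\geq n-2k+2$.
\end{corollary}

\begin{proof}
Two parts without a $k$-element subset cover at most $2k-2$ points, so the defect is $n-2k+2$. For the upper bound, colour $S$ by the smaller of $\min S$ and $n-2k+2$. This is a proper colouring, since the sets with the last colour lie in a common set of size $2k-1$. The statement about the game now follows from Lemma~\ref{game}.
\end{proof}

In particular, $\chi_A$ is not bounded by any function of the fractional chromatic number: for $\KG(3k,k)$, the two numbers are $k+2$ and $3$.

\begin{remark}
The algebra enters only through Lemma~\ref{modp}, which uses neither positivity nor that the $P_v^a$ are projections. So the bound applies to arbitrary elements satisfying~\eqref{relations} in any unital complex algebra that has a linear functional $\tau$ with $\tau(xy)=\tau(yx)$ and $\tau(1)=1$. In other words, with fewer than $\cd(\cF)$ colours, the relations~\eqref{relations} force the unit to be a sum of commutators.
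\end{remark}

This does not show that the unit is zero, which leaves the following question.

\begin{problem}
Does Corollary~\ref{kneser} hold for C*-algebras without a tracial state?
\end{problem}

\section{Kochen--Specker sets as odd maps between spheres}
\label{secschrijver}

Lov\'asz derived Kneser's conjecture from a bound which applies to every graph. The \emph{neighbourhood complex} $N(G)$ consists of the sets of vertices that have a common neighbour, and he showed that if it is $(r-1)$-connected, then $\chi(G)\geq r+2$. One may wonder whether Corollary~\ref{kneser} is an instance of a quantum version of this bound. In this section, we show that it is not.

The \emph{Schrijver graph} $\SG(n,k)$ is the subgraph of $\KG(n,k)$ induced by the sets with no two cyclically consecutive elements. It has chromatic number $n-2k+2$~\cite{schrijver}, and its neighbourhood complex is homotopy equivalent to $S^{n-2k}$~\cite{bl}.

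\subsection*{Locally classical maps}

For a partition of unity $(e_i)$ in $A$ and points $y_i\in Y$, we write $\sum_ie_i\delta_{y_i}\in Y(A)$ for the measurement $h\mapsto\sum_ih(y_i)e_i$.

\begin{definition}
A map $F:X\to Y(A)$ is \emph{locally classical} if every point of $X$ has a neighbourhood on which
\begin{equation}
\label{chart}
F(x)=\sum_ie_i\delta_{f_i(x)}
\end{equation}
for a fixed partition of unity $(e_i)$ and continuous maps $f_i$ into $Y$. If $X$ and $Y$ are spheres, then $F$ is \emph{odd} if $F(-x)$ is the post-processing of $F(x)$ by the antipodal map.
\end{definition}

For $A=\Cl$, the Borsuk--Ulam theorem says that such an odd map cannot lower the dimension of the sphere. This changes as soon as the commutative pieces of $A$ overlap in a suitable way.

\begin{lemma}
\label{threetotwo}
There is an odd locally classical map $S^3\to S^2(M_4)$.
\end{lemma}

\begin{proof}
Cabello, Estebaranz and Garc\'ia-Alcaine~\cite{ceg} found $18$ rank one projections in $M_4$ which form nine partitions of unity $\mathcal{B}_1,\ldots,\mathcal{B}_9$, with each projection belonging to exactly two of them. Let $C_j$ be the commutative subalgebra spanned by $\mathcal{B}_j$, and put
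\[
Y_j:=S^2(C_j)\cong(S^2)^4,\qquad Y:=Y_1\cup\ldots\cup Y_9\subseteq S^2(M_4).
\]
Evaluating on the three coordinate functions identifies $Y$ with a compact semialgebraic set of triples of matrices. The antipodal map of $S^2$ acts on it by the free involution $T(y)=-y$. Triangulating the semialgebraic quotient and lifting, we obtain a $T$-invariant triangulation of $Y$ in which the $Y_j$ are subcomplexes.

Each intersection $Y_i\cap Y_j=S^2(C_i\cap C_j)$ is a product of spheres $S^2$, and it contains the image of $\iota:S^2\to Y$, $y\mapsto\delta_y$. So $Y$ is simply connected by van Kampen's theorem, and $\pi_2(Y)=H_2(Y;\Zl)$ by the Hurewicz theorem.

Fix $y_0\in S^2$. For each of the $18$ projections $e$, let $[e]\in H_2(Y;\Zl)$ be the class of the map $y\mapsto e\delta_y+(1-e)\delta_{y_0}$. The antipodal map of $S^2$ has degree $-1$, so $T_*[e]=-[e]$. Since $\iota$ is the diagonal of $Y_j$, we have $[\iota]=\sum_{e\in\mathcal{B}_j}[e]$ for every $j$. Adding these nine equations gives $9[\iota]=2\sum_e[e]$. Hence the class $\beta:=\sum_e[e]-4[\iota]$ satisfies
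\[
[\iota]=2\beta,\qquad T_*\beta=-\beta.
\]
Modify $\iota$ in the interior of the upper hemisphere by attaching a sphere of class $-\beta$. Extend the result to a map $\varphi:S^2\to Y$ by requiring $\varphi(-y)=T\varphi(y)$. As the antipodal map of the domain reverses orientation, the modification in the lower hemisphere contributes $-T_*(-\beta)=-\beta$. Thus $[\varphi]=[\iota]-2\beta=0$. So $\varphi$ extends over the upper hemisphere of $S^3$, and then by symmetry to an equivariant continuous map $S^3\to Y$.

It remains to make this map locally classical. Fix $0<\varepsilon<1/(\dim Y+1)$. Define $s:Y\to Y$ by replacing every barycentric coordinate $t$ by $\max\{t-\varepsilon,0\}$ and renormalizing. Then $s$ is continuous and commutes with $T$. It maps a neighbourhood of each point into the smallest closed simplex containing that point, and hence into a single $Y_j$. Composing with $s$ gives the required map.
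\end{proof}

\begin{proposition}
\label{spheres}
For every $r\geq2$, there is an odd locally classical map $S^r\to S^2(M_{4^{r-2}})$.
\end{proposition}

\begin{proof}
For $r=2$, take $x\mapsto\delta_x$. For larger $r$, we use two operations on odd locally classical maps.

First, such a map $F:S^{l+1}\to S^l(A)$ can be suspended. Choose an odd continuous self-map $u$ of $[-\pi/2,\pi/2]$ which equals $\pi/2$ near $\pi/2$. Send $(x\cos t,\sin t)\in S^{l+2}$ to the post-processing of $F(x)$ by $y\mapsto(y\cos u(t),\sin u(t))$. This defines an odd map $S^{l+2}\to S^{l+1}(A)$, which is locally classical away from the poles and constant near them. So Lemma~\ref{threetotwo} gives odd locally classical maps $S^{l+1}\to S^l(M_4)$ for all $l\geq2$.

Second, maps $F:X\to Y(A)$ and $F':Y\to Z(B)$ can be composed as in~\cite{absz}. If $F(x)=\sum_ie_i\delta_{y_i}$, send $x$ to $\sum_ie_i\otimes F'(y_i)\in Z(A\otimes B)$. This does not depend on how $F(x)$ is written, and it preserves oddness. Near a given point, write $F$ as in~\eqref{chart}. Shrink the neighbourhood until each $f_i$ takes values in a set on which $F'(y)=\sum_je_{ij}\delta_{f_{ij}(y)}$. The composite is then $\sum_{i,j}(e_i\otimes e_{ij})\delta_{f_{ij}(f_i(x))}$, so it is locally classical.

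Composing the maps for $l=r-1,\ldots,2$ proves the claim.
\end{proof}

\subsection*{Schrijver graphs}

To apply this, we place a Schrijver graph on a sphere so that adjacent vertices are almost antipodal.

\begin{lemma}
\label{moments}
Let $r\geq1$ and $\varepsilon>0$. For all sufficiently large $k$, there are points $x_S\in S^r$, indexed by the vertices of $\SG(2k+r,k)$, such that $\|x_S+x_{S'}\|<\varepsilon$ whenever $S\sim S'$.
\end{lemma}

\begin{proof}
The step functions $h:[0,1]\to\{\pm1\}$ with at most $r$ sign changes form a compact subset of $L^1[0,1]$. Consider the moment vector
\[
M(h):=\Bigl(\int_0^1h(t)\,t^l\,dt\Bigr)_{l=0}^r\in\Rl^{r+1}.
\]
It is nonzero, because some polynomial of degree at most $r$ has the same sign as $h$ almost everywhere. By compactness, $\|M(h)\|\geq b$ for some $b>0$ depending only on $r$.

Put $n=2k+r$. For a vertex $S$, let $h_S$ take the value $(-1)^i$ on $(\frac{i-1}{n},\frac{i}{n}]$ if $i\in S$, and the value $-(-1)^i$ otherwise. A sign change occurs only between two consecutive elements outside $S$. There are at most $n-2k=r$ such pairs, so we can put $x_S:=M(h_S)/\|M(h_S)\|$. If $S$ and $S'$ are disjoint, then $h_S+h_{S'}$ vanishes outside a set of measure $r/n$. Therefore
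\[
\|x_S+x_{S'}\|\leq\frac2b\,\|M(h_S)+M(h_{S'})\|\leq\frac{4r\sqrt{r+1}}{bn},
\]
which tends to zero as $k\to\infty$.
\end{proof}

For the matching lower bound, we check that the case $r=2$ of Lov\'asz's bound does survive.

\begin{lemma}
\label{four}
If $N(G)$ is nonempty and simply connected, then $\chi_A(G)\geq4$ for every $A$.
\end{lemma}

\begin{proof}
Suppose that there is an $A$-colouring with colours in $\Zl/3$. For $a\neq b$, let $\epsilon(a,b)\in\{\pm1\}$ be congruent to $b-a$. For $u\sim v$ and $z\in\Tl$, define the unitary
\[
U_{uv}(z):=\sum_{a\neq b}z^{\epsilon(a,b)}P_u^aP_v^b.
\]
Then $U_{vu}=U_{uv}^{-1}$ and $U_{uv}(\pm1)=\pm1$. For $a\neq b\neq a'$, the sum $\epsilon(a,b)+\epsilon(b,a')$ is the unique element $\kappa(a,a')$ of $\{-2,0,2\}$ congruent to $a'-a$. So for $u\sim v\sim u'$, summing over the colour of $v$ gives
\[
U_{uv}U_{vu'}=\sum_{a,a'}z^{\kappa(a,a')}P_u^aP_{u'}^{a'}=:V_{uu'},
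\]
independently of $v$. It follows that $V_{uu}=1$, and that $V_{uu'}V_{u'u''}=V_{uu''}$ whenever $u,u',u''$ have a common neighbour. Since $N(G)$ is simply connected, the product of the $V$'s along any closed edge path in $N(G)$ is $1$. Hence so is the product of the $U$'s along any closed walk of even length in $G$.

As $N(G)$ is connected, the two ends of an edge are joined by a walk of even length. So $G$ has a closed walk of odd length. Let $U(z)$ be the product along it. Going around twice shows $U(z)^2=1$, so the elements $(1+U(z))/2$ are projections. They form a norm-continuous path from $1$ at $z=1$ to $0$ at $z=-1$, which is impossible.
\end{proof}

\begin{theorem}
\label{schrijver}
Let $r\geq2$ and $A=M_{4^{r-2}}$. For all sufficiently large $k$,
\[
\chi_A(\SG(2k+r,k))=4,\qquad\text{whereas}\qquad\chi_A(\KG(2k+r,k))=r+2.
\]
\end{theorem}

\begin{proof}
The second equation is Corollary~\ref{kneser}. The lower bound in the first is Lemma~\ref{four}, since the neighbourhood complex is homotopy equivalent to $S^r$.

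For the upper bound, use the faces of an inscribed regular tetrahedron to partition $S^2$ into four sets of diameter at most $2-\gamma$, for some $\gamma>0$. Take $F:S^r\to S^2(A)$ from Proposition~\ref{spheres}. For $x\in S^r$, let $P_x^a$ be the sum of the projections which $F(x)$ assigns to the points of the $a$-th set.

Cover $S^r$ by open sets on which $F$ has the form~\eqref{chart}, with the image of every $f_i$ of diameter less than $\gamma$. Let $\varepsilon$ be a Lebesgue number of this cover. If $\|x+x'\|<\varepsilon$, then $x$ and $-x'$ lie in one of these sets. Since $F$ is odd, we then have
\[
F(x)=\sum_ie_i\delta_{y_i},\qquad F(x')=\sum_ie_i\delta_{y_i'},\qquad\|y_i+y_i'\|<\gamma.
\]
Thus $\|y_i-y_i'\|>2-\gamma$, so that $y_i$ and $y_i'$ lie in different sets of the partition. Hence $P_x^a$ commutes with $P_{x'}^b$, and $P_x^aP_{x'}^a=0$. With the points of Lemma~\ref{moments}, the projections $P_{x_S}^a$ form an $A$-colouring with four colours.
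\end{proof}

So every lower bound that is tight for Schrijver graphs fails for $\chi_A$ in general, while Dol'nikov's bound holds. The two proofs show where the difference comes from. Lemma~\ref{threetotwo} makes the fundamental class of a sphere divisible by $2$, which destroys an obstruction that exists only modulo $2$. The obstruction of Section~\ref{seckneser} exists modulo every large prime, in a degree that does not depend on the prime, and Lemma~\ref{modp} discards only finitely many of these.

\begin{problem}
How large must $k$ be, as a function of $r$, for $\SG(2k+r,k)$ to have a colouring with four colours over some matrix algebra?
\end{problem}

\end{document}
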